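\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\M{{\mathcal M}}
\def\CT{{\rm CT}}
\def\ev{{\rm ev}}
\def\ct{{\rm ct}}
\def\e{{\bf e}}
\def\hP{\widehat P}
\def\hxi{\widehat\xi}
\def\eps{\varepsilon}

\begin{document}

\title{Vanishing properties and highest weights of vector valued Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunkl and Luque left two questions open about Macdonald polynomials with values in an irreducible module of the Hecke algebra. Are their shifted versions determined by vanishing conditions? Do highest weight polynomials correspond to singular polynomials? We answer both in the affirmative, for every isotype. The tool is evaluation at the Murphy elements. It also yields a duality theorem, a noncommutative hook-length formula, extra vanishing and a binomial formula. In a range of parameters which includes $q=u^b$, $s=u^{-a}$ with $a,b$ coprime positive integers and $u$ not a root of unity, we show that every highest weight polynomial is, in exactly one way, the image of a minimal symmetric polynomial under a homomorphism. As a consequence such polynomials satisfy clustering conditions indexed by Ferrers diagrams.
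\end{abstract}

\section{Introduction}

Let $V_\lambda$ be the irreducible module of the Hecke algebra attached to a partition $\lambda$ of $N$. Dunkl and Luque \cite{DL} constructed Macdonald polynomials $P_\zeta$ with values in $V_\lambda$, indexed by the vertices $\zeta$ of a Yang-Baxter graph, and computed their norms. The usual polynomials correspond to $\lambda=(N)$. The last section of their paper points to two parts of the scalar theory which had no vector valued counterpart.

The first is interpolation. The scalar shifted polynomials of Knop and Sahi \cite{Kn,Sa} are determined by their zeros, and the whole theory can be built on this fact \cite{La,Ok1}. Shifted vector valued Jack polynomials were defined in \cite{DL0}, but they do not have the same vanishing property, and it is suggested in \cite{DL} that some modified form of it should hold. We find this form. To each vertex $\zeta$ we attach the point $\zeta^{-1}$ together with a vector $u_\zeta\in V_\lambda$, and we ask only that the value at the point be orthogonal to the vector. The vector $u_\zeta$ is the value of $P_\zeta$ at the inverses of the Murphy elements. It is given by a hook-length formula in which each hook has become a resolvent of a Murphy element.

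The second concerns special values of the parameters. A polynomial is singular if every Dunkl operator kills it. A symmetric Macdonald polynomial is of highest weight if the sum of the Dunkl operators kills it \cite{JL}; this deforms the translation invariance of fractional quantum Hall wave functions \cite{BH}. Dunkl and Luque expected the two notions to be related in the vector valued setting, with a special role for the minimal symmetric polynomials. Colmenarejo, Dunkl and Luque \cite{CDL} later obtained scalar highest weight polynomials from singular ones. We prove that, for every isotype and under hypothesis (H) of Section 5, this construction is a bijection: there are no other highest weight polynomials, and none is obtained twice.

For $\lambda=(N)$ the results of Sections 3 and 4 are known, and we borrow the ideas of their proofs. The pairing is modeled on Cherednik's \cite{Ch}. The shifted raising operator, the shifted Cherednik operators and extra vanishing go back to \cite{Kn,Sa}. The link between interpolation and orthogonality is due to Okounkov \cite{Ok2}. What is new there is the choice of the nodes and the computation of the vectors $u_\zeta$. Section 5 depends on the theory of category $\mathcal O$ \cite{GGOR} and on a hook-length formula of Dunkl \cite{Du}.

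Section 2 recalls what we need from \cite{DL}. Section 3 introduces the evaluation map and the pairing, and proves the duality and evaluation formulae. Section 4 treats the shifted polynomials. In Section 5 the parameters are specialized; we describe the maximal submodule by vanishing conditions and study the highest weight polynomials. Some commutation relations are collected in an appendix.

\section{Vector valued polynomials}

\subsection{The double affine Hecke algebra}

We follow the conventions of \cite{DL}. In particular, operators act on the right. Until Section 5 the ground field is $K=\C(q,s)$.

The Hecke algebra $H$ is generated by $T_1,\dots,T_{N-1}$, subject to the braid relations and $(T_i+1)(T_i-s)=0$. Its Murphy elements are $\phi_N=1$ and $\phi_i=s^{-1}T_i\phi_{i+1}T_i$. They commute with each other, and $T_j$ commutes with $\phi_i$ for $i\ne j,j+1$. The module $V_\lambda$ has a basis ${\rm Tab}_\lambda$ of reverse standard tableaux, and $\TT\phi_i=s^{\CT_\TT[i]}\TT$, where $\CT_\TT[i]$ is the content of the cell containing $i$. We fix a nondegenerate symmetric bilinear form $(\,,)$ on $V_\lambda$ for which the $T_i$ are self-adjoint. Distinct tableaux are orthogonal.

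Let $\M_\lambda=K[x_1,\dots,x_N]\otimes V_\lambda$. For a polynomial $p$ and $y\in V_\lambda$ put
\begin{align*}
(p\otimes y)T_i&=(1-s)x_{i+1}\frac{p-ps_i}{x_i-x_{i+1}}\otimes y+ps_i\otimes yT_i,\\
(p\otimes y)w&=p(qx_N,x_1,\dots,x_{N-1})\otimes yT_1\cdots T_{N-1}.
\end{align*}
The Cherednik operators, the Dunkl operators and the raising operator are
\begin{gather*}
\xi_N=T_{N-1}^{-1}\cdots T_1^{-1}w,\qquad \xi_i=s^{-1}T_i\xi_{i+1}T_i,\\
D_N=(1-\xi_N)x_N^{-1},\qquad D_i=s^{-1}T_iD_{i+1}T_i,\qquad
\Phi=T_1^{-1}\cdots T_{N-1}^{-1}x_N .
\end{gather*}
They preserve $\M_\lambda$, and $\xi_i$ acts on constants as $\phi_i$. The operators $T_i$, $x_i^{\pm1}$, $w^{\pm1}$ define an action of the double affine Hecke algebra $\mathcal H$ on Laurent polynomials with values in $V_\lambda$ \cite[\S3]{DL}.

We use two theorems of Cherednik \cite{Ch,ChB}. First, the products $\xi^aT_\sigma x^b$, with $a,b\in\Z^N$ and $\sigma\in\mathfrak S_N$, form a basis of $\mathcal H$. Second, $\mathcal H$ has a $K$-linear anti-involution with
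\begin{equation}\label{anti}
T_i^\dagger=T_i,\qquad x_i^\dagger=\xi_i^{-1},\qquad \xi_i^\dagger=x_i^{-1},\qquad w^\dagger=\Phi^{-1}.
\end{equation}

A polynomial $f$ is \emph{symmetric} if $fT_i=sf$ for all $i$. We denote by $\e\in H$ the idempotent which projects onto the symmetric polynomials.

\subsection{Yang-Baxter graph}

The following facts are proved in \cite[\S\S4, 5]{DL}. A vertex of the graph is a pair $(v,\TT)\in\N^N\times{\rm Tab}_\lambda$. We identify it with its spectral vector
\[
\zeta[i]=q^{v[i]}s^{\CT_\TT[r_v[i]]},
\]
where
\[
r_v[i]=\#\{j\le i:v[j]\ge v[i]\}+\#\{j>i:v[j]>v[i]\},
\]
and we write $|\zeta|=\sum_i v[i]$. The Macdonald polynomials $P_\zeta$ form a basis of $\M_\lambda$. The polynomial $P_\zeta$ is homogeneous of degree $|\zeta|$ and satisfies $P_\zeta\xi_i=\zeta[i]P_\zeta$. In degree $0$ the $P_\zeta$ are the tableaux. Set
\[
c_i(\zeta)=\frac{(1-s)\zeta[i]}{\zeta[i]-\zeta[i+1]},\qquad
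\rho(a,b)=\frac{(a-sb)(a-s^{-1}b)}{(a-b)^2},
\]
and $\zeta\Psi=[\zeta[2],\dots,\zeta[N],q\zeta[1]]$. Then $P_\zeta\Phi=P_{\zeta\Psi}$ and
\begin{equation}\label{YB}
P_\zeta\,(T_i+c_i(\zeta))=
\begin{cases}
P_{\zeta s_i}&\text{if $\zeta\to\zeta s_i$ is an arrow},\\
s\rho(\zeta[i],\zeta[i+1])P_{\zeta s_i}&\text{if $\zeta s_i\to\zeta$ is an arrow},\\
0&\text{if $\zeta s_i$ is not a vertex}.
\end{cases}
\end{equation}
There is an arrow $\zeta\to\zeta s_i$ whenever $v[i]<v[i+1]$, and there is always an arrow $\zeta\to\zeta\Psi$. Every vertex is reached from degree $0$ by arrows of these two kinds. If $v[N]=0$ then $\zeta[N]=1$. If $v[N]>0$ then $\zeta=\omega\Psi$ for a vertex $\omega$.

Let $v^+$ be the decreasing rearrangement of $v$, and let ${\sf T}(\zeta)$ be the filling of $\lambda$ which has $v^+[i]$ in the cell where $\TT$ has $i$. For each filling ${\sf T}$, the span $\M_{\sf T}$ of the $P_\zeta$ with ${\sf T}(\zeta)={\sf T}$ is stable under $H$. The space $\M_{\sf T}\e$ is zero unless ${\sf T}$ is column-strict. In that case it is spanned by the symmetric Macdonald polynomial $\mathfrak M_{\sf T}$, a nonzero multiple of $P_{{\rm root}({\sf T})}\e$ for a distinguished vertex ${\rm root}({\sf T})$.

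The least degree of a nonzero symmetric polynomial is $n(\lambda)=\sum_i(i-1)\lambda[i]$. In this degree there is only one up to a scalar. It is called the \emph{minimal symmetric polynomial}, and we denote it by $\mathfrak m_\lambda$.

\section{Evaluation at the Murphy elements}

\subsection{A symmetric bilinear form}

\begin{definition}
For a Laurent polynomial $p$ and $y\in V_\lambda$ let
\[
\ev(p\otimes y)=y\,p(\phi_1^{-1},\dots,\phi_N^{-1})\in V_\lambda .
\]
\end{definition}

Thus each component is evaluated at its own point: the coefficient of $\TT$ is evaluated at $x_i=s^{-\CT_\TT[i]}$.

\begin{lemma}\label{evT}
One has $\ev(fT_i)=\ev(f)T_i$.
\end{lemma}

\begin{proof}
The $T_i$ and $x_i^{\pm1}$ generate an affine Hecke algebra $H^x$, and the space of Laurent polynomials with values in $V_\lambda$ is $V_\lambda\otimes_HH^x$. The relations involving the $x_i$ say that they commute, that $T_ix_iT_i=sx_{i+1}$, and that $T_j$ commutes with $x_i$ for $i\neq j,j+1$. The $\phi_i^{-1}$ satisfy the same relations. So $x_i\mapsto\phi_i^{-1}$ defines an algebra homomorphism $H^x\to H$ which is the identity on $H$, and it induces $\ev$.
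\end{proof}

\begin{proposition}\label{form}
There is a symmetric bilinear form $B$ on the Laurent polynomials with values in $V_\lambda$ such that
\[
B(fh,g)=B(f,gh^\dagger),\qquad B(f,y)=(\ev(f),y)\qquad(h\in\mathcal H,\ y\in V_\lambda).
\]
\end{proposition}

\begin{proof}
Define a linear map $\pi:\mathcal H\to H$ by $\pi(\xi^aT_\sigma x^b)=\phi^aT_\sigma\phi^{-b}$. Then $\ev(yh)=y\pi(h)$ for $y\in V_\lambda$. Since $\phi_i^\dagger=\phi_i$, equation (\ref{anti}) gives $\pi(h^\dagger)=\pi(h)^\dagger$. Hence, for $f=\sum_jy_jh_j$ and $g=\sum_ky'_kh'_k$,
\[
\sum_k\big(\ev(f h_k'^{\dagger}),y'_k\big)
=\sum_{j,k}\big(y_j\pi(h_jh_k'^{\dagger}),y'_k\big)
=\sum_j\big(y_j,\ev(gh_j^\dagger)\big).
\]
The left side does not depend on the expression chosen for $f$, and the right side does not depend on that chosen for $g$. We call the common value $B(f,g)$. The stated properties can be read from this formula.
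\end{proof}

Unlike the form of \cite[\S6]{DL}, the form $B$ does not invert the parameters, and it pairs polynomials of different degrees.

\subsection{Nodes and duality}

\begin{definition}
For a vertex $\zeta$ let $u_\zeta=\ev(P_\zeta)$. The pair $(\zeta^{-1},u_\zeta)$ is the \emph{node} $\zeta$, and the \emph{value of $f$ at the node} is the scalar
\[
\eps_\zeta(f)=\big(f(\zeta[1]^{-1},\dots,\zeta[N]^{-1}),\,u_\zeta\big).
\]
\end{definition}

One can compute the nodes without knowing the polynomials. Indeed $u_\zeta=\TT$ in degree $0$, and by Lemma \ref{evT} we have, along the arrows,
\begin{equation}\label{urec}
u_{\zeta s_i}=u_\zeta(T_i+c_i(\zeta)),\qquad u_{\zeta\Psi}=u_\zeta T_1^{-1}\cdots T_{N-1}^{-1}.
\end{equation}

\begin{theorem}\label{duality}
One has $\eps_\zeta(f)=B(f,P_\zeta)$. Consequently, for all vertices $\zeta$ and $\eta$,
\[
\big(P_\eta(\zeta^{-1}),u_\zeta\big)=\big(P_\zeta(\eta^{-1}),u_\eta\big).
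\]
\end{theorem}

\begin{proof}
For $f=p\otimes y$, Proposition \ref{form} gives
\[
B(f,P_\zeta)=B\big(y,P_\zeta\,p(\xi^{-1})\big)=p(\zeta^{-1})(y,u_\zeta).
\]
The second assertion is the symmetry of $B$.
\end{proof}

\begin{example}
Let $\lambda=(2,1)$, and let $\TT_1$, $\TT_2$ be the tableaux with contents $[1,-1,0]$ and $[-1,1,0]$. We may take $(\TT_1,\TT_1)=1$ and $(\TT_2,\TT_2)=s(1+s+s^2)/(1+s)^2$. The polynomial $p_1\TT_1+p_2\TT_2$ vanishes at the two nodes of degree $0$ when
\[
p_1(s^{-1},s,1)=0,\qquad p_2(s,s^{-1},1)=0 .
\]
For $\zeta=[s^{-1},1,qs]$ one finds $u_\zeta=s^{-2}\TT_2-\frac1{s(1+s)}\TT_1$. Vanishing at this node means that
\[
(1+s)p_1=(1+s+s^2)p_2\quad\text{at the point }(s,1,q^{-1}s^{-1}).
\]
\end{example}

\subsection{Hook-length type formula}

Fix $\TT$ and put $\chi_j=s^{\CT_\TT[j]}$. Let $V^{(k)}$ be the space of $y\in V_\lambda$ such that $y\phi_j=\chi_jy$ for all $j>k$. It is stable under $\phi_k$ and $T_1,\dots,T_{k-1}$. For $z=q^as^b$ with $a>0$ define
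\[
g_k(z)=(z-1)\prod_{j>k}\rho(z,\chi_j).
\]
Define also $Q_N(z)=1$ and
\[
Q_k(z)=T_k^{-1}Q_{k+1}(z)\Big(T_k+\frac{(1-s)\chi_{k+1}}{\chi_{k+1}-z}\Big).
\]
The next lemma is a form of the identity which underlies the fusion procedure (compare \cite{IMO}).

\begin{lemma}\label{fusion}
On $V^{(k)}$ one has $Q_k(z)=g_k(z)(z-\phi_k)^{-1}$.
\end{lemma}

\begin{proof}
Since $z-\phi_k$ is invertible on $V^{(k)}$, it suffices to show that $y(z-\phi_k)Q_k(z)=g_k(z)y$ for $y\in V^{(k)}$. This is clear for $k=N$, and we argue by descending induction. Write
\[
\chi=\chi_{k+1},\qquad c=\frac{(1-s)\chi}{\chi-z},\qquad c'=\frac{(1-s)z}{z-\chi}.
\]
From $\phi_kT_k^{-1}=s^{-1}T_k\phi_{k+1}$ and $sT_k^{-1}=T_k+1-s$ we get
\begin{align*}
y(z-\phi_k)T_k^{-1}&=s^{-1}y\big(T_k(z-\phi_{k+1})+(1-s)z\big)\\
&=s^{-1}y(T_k+c')(z-\phi_{k+1}).
\end{align*}
The vector $y(T_k+c')$ lies in $V^{(k+1)}$. Therefore
\[
y(z-\phi_k)Q_k(z)=s^{-1}g_{k+1}(z)\,y(T_k+c')(T_k+c).
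\]
As $c+c'=1-s$, we have $(T_k+c')(T_k+c)=s+cc'=s\rho(z,\chi)$.
\end{proof}

\begin{theorem}\label{hook}
Let $\zeta$ be the spectral vector of $(v,\TT)$, where $v$ is a partition. Let $k_j$ be the length of the $j$th column of $v$, and put $z_{ij}=q^{v[i]-j+1}s^{\CT_\TT[i]}$. Then
\[
\ev(P_\zeta)=\TT\,E_{v[1]}\cdots E_2E_1,\qquad
E_j=\prod_{i=1}^{k_j}\Big(T_1^{-1}\cdots T_{k_j-1}^{-1}\,\frac{g_{k_j}(z_{ij})}{z_{ij}-\phi_{k_j}}\Big),
\]
where $i$ increases from left to right in the product.
\end{theorem}

\begin{proof}
We build $v$ by adding its columns, from the shortest to the longest. A column of length $k$ is added by performing $k$ times the move
\[
[a_1,\dots,a_k,0,\dots,0]\longmapsto[a_2,\dots,a_k,a_1+1,0,\dots,0],
\]
which is the path $\Psi,s_{N-1},\dots,s_k$. In the $i$th move for column $j$, the entry $z_{ij}$ of the spectral vector crosses the entries $\chi_N,\dots,\chi_{k+1}$. By (\ref{urec}) this multiplies the vector of the node by $T_1^{-1}\cdots T_{k-1}^{-1}Q_k(z_{ij})$. The spaces $V^{(k)}$ contain $\TT$ and increase with $k$. So, inductively, the vector to which $Q_k$ is applied lies in $V^{(k)}$, and Lemma \ref{fusion} applies.
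\end{proof}

For $\lambda=(N)$ the denominator is $s^{N-k_j}(q^{v[i]-j+1}s^{k_j-i}-1)$, the familiar hook factor of the cell $(i,j)$.

\section{Shifted Macdonald polynomials}

\subsection{Vanishing properties}

The number of vertices with $|\zeta|\le d$ equals the dimension of the space of polynomials of degree at most $d$. So there is room for only one scalar condition at each vertex. This is why one cannot ask the whole vector $f(\zeta^{-1})$ to vanish.

\begin{theorem}\label{vanishing}
\begin{enumerate}
\item A polynomial of degree at most $d$ is determined by its values at the nodes $\eta$ with $|\eta|\le d$, and these values can be prescribed arbitrarily.
\item For each vertex $\zeta$ there is, up to a scalar, a unique nonzero polynomial $\hP_\zeta$ of degree at most $|\zeta|$ such that
\begin{equation}\label{van}
\eps_\eta(\hP_\zeta)=0\quad\text{whenever }|\eta|\le|\zeta|,\ \eta\ne\zeta .
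\end{equation}
It can be normalized so that its part of top degree is $P_\zeta$.
\item With this normalization one has, along the arrows,
\begin{equation}\label{hrec}
\hP_{\zeta s_i}=\hP_\zeta(T_i+c_i(\zeta)),\qquad
\hP_{\zeta\Psi}=\frac{s^{1-N}}{\zeta[1]}\,\hP_\zeta\,w\,(x_N-1).
\end{equation}
The values $n_\zeta=\eps_\zeta(\hP_\zeta)$ are given by $n_\zeta=(\TT,\TT)$ in degree $0$ and
\begin{equation}\label{nrec}
n_{\zeta s_i}=s\rho(\zeta[i],\zeta[i+1])\,n_\zeta,\qquad
n_{\zeta\Psi}=\frac{1-q\zeta[1]}{q\,s^{N-1}\zeta[1]^2}\,n_\zeta .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\hP_\zeta=P_\zeta$ in degree $0$, where (\ref{van}) is the orthogonality of the tableaux. Define the other polynomials by (\ref{hrec}), along arbitrarily chosen paths. Since $wx_N=s^{N-1}\xi_1\Phi$, the part of top degree of $\hP_\zeta$ is $P_\zeta$. We prove (\ref{van}) and (\ref{nrec}) by induction on the length of the path.

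Consider an arrow $\zeta\to\zeta s_i$, and let $|\eta|\le|\zeta|$. By Theorem \ref{duality} and (\ref{anti}),
\[
\eps_\eta(\hP_{\zeta s_i})=B\big(\hP_\zeta,P_\eta(T_i+c_i(\eta))\big)+\big(c_i(\zeta)-c_i(\eta)\big)\eps_\eta(\hP_\zeta).
\]
The second term is zero, whether or not $\eta=\zeta$. By (\ref{YB}) the first term is zero unless $\eta=\zeta s_i$, and then it equals $s\rho(\zeta[i],\zeta[i+1])n_\zeta$.

Now consider an arrow $\zeta\to\zeta\Psi$, and let $|\eta|\le|\zeta|+1$. We have
\[
\eps_\eta(\hP_{\zeta\Psi})=\frac{s^{1-N}}{\zeta[1]}\big(\eta[N]^{-1}-1\big)\,\eps_\eta(\hP_\zeta w).
\]
This is zero if $\eta[N]=1$. Otherwise $\eta=\omega\Psi$ with $|\omega|\le|\zeta|$, and since $w^\dagger=\Phi^{-1}$,
\[
\eps_\eta(\hP_\zeta w)=B(\hP_\zeta w,P_\omega\Phi)=\eps_\omega(\hP_\zeta).
\]
This is zero for $\omega\ne\zeta$, and for $\omega=\zeta$ it gives (\ref{nrec}).

By (\ref{nrec}) no $n_\zeta$ is zero. So the matrix $(\eps_\eta(\hP_\zeta))_{|\eta|,|\zeta|\le d}$ is triangular and invertible. The $\hP_\zeta$ with $|\zeta|\le d$ form a basis of the polynomials of degree at most $d$, and part 1 follows. Part 1 implies the uniqueness in part 2. In particular $\hP_\zeta$ does not depend on the path.
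\end{proof}

Up to monomials in $q$ and $s$, the factors in (\ref{nrec}) are those which compute the norms $\langle P_\zeta^*,P_\zeta\rangle$ in \cite[\S6.3]{DL}. These norms are thus interpolation values.

\subsection{Binomial formula and extra vanishing}

Put $\hxi_i=\xi_i+D_i$.

\begin{proposition}\label{orth}
\begin{enumerate}
\item $B(\hP_\zeta,\hP_\eta)=\delta_{\zeta,\eta}n_\zeta$.
\item $\hxi_i^{\,\dagger}=\hxi_i$ and $\hP_\zeta\hxi_i=\zeta[i]\hP_\zeta$.
\item The linear map $P_\zeta\mapsto\hP_\zeta$ commutes with the $T_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{van}), $\hP_\zeta$ is orthogonal to every polynomial of lower degree. So for $|\eta|\le|\zeta|$ we have $B(\hP_\zeta,\hP_\eta)=\eps_\eta(\hP_\zeta)$, which gives part 1.

It follows that the $\hP_\zeta$ with $|\zeta|=d$ span the space of polynomials of degree at most $d$ which are orthogonal to those of degree less than $d$. An element of this space is determined by its part of degree $d$, and the space is stable under every self-adjoint operator which does not raise degrees. Applied to $T_i$ this gives part 3.

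By (\ref{anti}) the element $\hxi_N=\xi_N+x_N^{-1}-\xi_Nx_N^{-1}$ is self-adjoint, and hence so is each $\hxi_i=s^{-1}T_i\hxi_{i+1}T_i$. As $D_i$ lowers degrees, part 2 follows in the same way.
\end{proof}

For two fillings of $\lambda$ we write ${\sf T}\le{\sf T}'$ if the inequality holds in every cell.

\begin{theorem}\label{binomial}
One has $\eps_\eta(\hP_\zeta)=0$ unless ${\sf T}(\zeta)\le{\sf T}(\eta)$, and
\[
P_\eta=\sum_{{\sf T}(\zeta)\le{\sf T}(\eta)}\frac{\eps_\eta(\hP_\zeta)}{\eps_\zeta(\hP_\zeta)}\,\hP_\zeta .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{orth}, the coefficient of $\hP_\zeta$ in $P_\eta$ is
\[
B(P_\eta,\hP_\zeta)/n_\zeta=\eps_\eta(\hP_\zeta)/n_\zeta .
\]
Let $W$ be the span of the $P_\zeta$ with ${\sf T}(\zeta)\le{\sf T}(\eta)$. It is stable under the $T_i$ and the $\xi_i$. If $\zeta[N]=1$ then $P_\zeta D_N=0$. If $\zeta=\omega\Psi$ then
\[
P_\zeta D_N=(1-\zeta[N])P_\omega T_1^{-1}\cdots T_{N-1}^{-1},
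\]
and ${\sf T}(\omega)\le{\sf T}(\zeta)$. So $W$ is stable under the $D_i$ and the $\hxi_i$. The $\hxi_i$ are diagonal in the basis $(\hP_\zeta)$, with simple joint spectrum. Hence $W$ is spanned by some of the $\hP_\zeta$. Looking at the parts of top degree, we see that these are the ones with ${\sf T}(\zeta)\le{\sf T}(\eta)$. Since $P_\eta\in W$, its other coefficients vanish.
\end{proof}

\subsection{Symmetric polynomials}

Let $\widehat{\mathfrak M}_{\sf T}$ be the image of $\mathfrak M_{\sf T}$ under the map $P_\zeta\mapsto\hP_\zeta$, and let $|{\sf T}|$ be the sum of the entries of ${\sf T}$.

\begin{corollary}
Let ${\sf T}$ be column-strict. Up to a scalar, $\widehat{\mathfrak M}_{\sf T}$ is the only nonzero symmetric polynomial of degree at most $|{\sf T}|$ which vanishes at the node ${\rm root}({\sf T}')$ for every column-strict ${\sf T}'\ne{\sf T}$ with $|{\sf T}'|\le|{\sf T}|$.
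\end{corollary}

\begin{proof}
If $f$ is symmetric then $\eps_\eta(f)=B(f,P_\eta\e)$. So the conditions say that $f$ vanishes at every node $\eta$ with $|\eta|\le|{\sf T}|$ and ${\sf T}(\eta)\ne{\sf T}$. By Theorem \ref{vanishing} this means that $f$ is a combination of the $\hP_\zeta$ with ${\sf T}(\zeta)={\sf T}$. We conclude by part 3 of Proposition \ref{orth}.
\end{proof}

\section{Singular and highest weight polynomials}

In this section the ground field is $\C$, and $q,s$ are nonzero complex numbers which are not roots of unity. Some $P_\zeta$ may have poles at these values. But the operators, the map $\ev$ and the form $B$ are still defined, and Lemma \ref{evT} and Proposition \ref{form} hold with the same proofs. The characteristic polynomials of the $\xi_i$ and of their products are obtained by specialization. In particular the only eigenvalue of $\xi_1\cdots\xi_N$ in degree $d$ is $q^ds^{\ct(\lambda)}$, where $\ct(\lambda)$ is the sum of the contents of $\lambda$.

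\begin{definition}
A \emph{submodule} of $\M_\lambda$ is a graded subspace stable under the $T_i$, $x_i$ and $D_i$. A \emph{homomorphism} $\M_\mu\to\M_\lambda$ is a linear map which commutes with these operators. A polynomial $f$ is \emph{singular} if $fD_i=0$ for all $i$. A \emph{highest weight polynomial} is a nonzero homogeneous symmetric $f$ which is an eigenfunction of every symmetric polynomial in the $\xi_i$ and satisfies $f(D_1+\dots+D_N)=0$.
\end{definition}

Since $\xi_N=1-D_Nx_N$, submodules and homomorphisms are compatible with the $\xi_i$ and with $w$.

A homomorphism $\M_\mu\to\M_\lambda$ restricts to an $H$-linear map from $V_\mu$ to the singular polynomials of $\M_\lambda$. Conversely, such a map has a unique $\C[x]$-linear extension, which commutes with the $T_i$. The extension also commutes with $w$, because $w$ acts as $T_1\cdots T_{N-1}$ both on constants and on singular polynomials. So it is a homomorphism. Hence $\dim{\rm Hom}(\M_\mu,\M_\lambda)$ is the multiplicity of the isotype $\mu$ among the singular polynomials of $\M_\lambda$. For $\lambda=(N)$ these homomorphisms are the projections of \cite{CDL}.

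\subsection{The maximal submodule}

A proper submodule contains no nonzero constant. So there is a largest one, which we denote by $\mathcal R_\lambda$.

\begin{proposition}\label{radical}
The submodule $\mathcal R_\lambda$ is the radical of $B$ on $\M_\lambda$. That is, $f\in\mathcal R_\lambda$ if and only if $\ev(f\xi^{-a})=0$ for all $a\in\N^N$. In particular, if $P\in\M_\lambda$ satisfies $P\xi_i=\zeta[i]P$ for all $i$, then $(f(\zeta^{-1}),\ev(P))=0$ for every $f\in\mathcal R_\lambda$.
\end{proposition}

\begin{proof}
The radical is stable under $T_i$, $x_i$, $\xi_i^{-1}$ and $\hxi_i$, since the adjoints of these operators preserve $\M_\lambda$. It is then stable under $\xi_i$, which is locally finite, and under $D_i$. It is graded, because the eigenvalues of $\xi_1\cdots\xi_N$ separate the degrees. It contains no nonzero constant. So it lies in $\mathcal R_\lambda$.

Conversely let $f\in\mathcal R_\lambda$, and put $Z=\hxi_1\cdots\hxi_N$. This operator preserves $\mathcal R_\lambda$, and it differs from $\xi_1\cdots\xi_N$ by terms which lower the degree. Hence $fp(Z)=0$ for a polynomial $p$ whose roots are of the form $q^ds^{\ct(\lambda)}$ with $d>0$. On constants $Z^\dagger=\hxi_N\cdots\hxi_1$ acts as $s^{\ct(\lambda)}$. So for $y\in V_\lambda$,
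\[
0=B(fp(Z),y)=p(s^{\ct(\lambda)})B(f,y),
\]
and $B(f,y)=0$. Applying this to $f\xi^{-a}$ gives $B(f,yx^a)=0$. The last assertion follows as in Theorem \ref{duality}.
\end{proof}

\subsection{Logarithms of the Cherednik operators}

From now on we make the following hypothesis.
\begin{itemize}
\item[(H)] $q=e^h$ and $s=e^{\kappa h}$, where $\kappa\neq0$, the map $z\mapsto e^{hz}$ is injective on $\Lambda=\Z+\kappa\Z$, and $\kappa\ne a/b$ for all integers $0<a<b\le N$.
\end{itemize}
For example, (H) holds with $\kappa=-a/b$ when $q=u^b$ and $s=u^{-a}$, where $a,b$ are coprime positive integers and $u$ is not a root of unity. These values deform the Jack parameters which occur in the fractional quantum Hall effect.

Let ${\sf H}$ be the rational Cherednik algebra. It is generated by $\mathfrak S_N$ and two families of commuting elements $X_1,\dots,X_N$ and $Y_1,\dots,Y_N$, both permuted by $\mathfrak S_N$, with the relations
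\[
X_iY_i-Y_iX_i=1+\kappa\sum_{j\ne i}t_{ij},\qquad X_jY_i-Y_iX_j=-\kappa t_{ij}\quad(i\ne j).
\]
Here $t_{ij}$ is the transposition $(i,j)$, and we write $t_i=t_{i,i+1}$. Its standard module $\Delta(\lambda)$ is free over $\C[X]$ on the Specht module of shape $\lambda$, which the $Y_i$ kill.

The next lemma applies Lusztig's reduction \cite{Lu}; see \cite{BEF} for comparisons of this kind. We spell it out because we need it to preserve symmetry.

\begin{lemma}\label{transfer}
There is an action of ${\sf H}$ on each $\M_\lambda$ with the following properties.
\begin{enumerate}
\item $\M_\lambda\cong\Delta(\lambda)$ as graded modules.
\item The elements $U_i=Y_iX_i+\kappa\sum_{j>i}t_{ij}$ have their eigenvalues in $\Lambda$, and $\xi_i=e^{hU_i}$.
\item A polynomial is symmetric if and only if $\mathfrak S_N$ fixes it.
\item A subspace stable under the $T_i$ and $\xi_i$ is stable under $\mathfrak S_N$.
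\item The homomorphisms $\M_\mu\to\M_\lambda$ are the ${\sf H}$-linear maps.
\end{enumerate}
\end{lemma}

\begin{proof}
On Laurent polynomials the $\xi_i$ are locally finite, with eigenvalues in $e^{h\Lambda}$. Define $U_i$ by the conditions that its eigenvalues lie in $\Lambda$ and that $e^{hU_i}=\xi_i$. Let $\mathcal A$ be the product of the rings of germs of holomorphic functions at the points of $\Lambda^N$. Every $F\in\mathcal A$ gives an operator $F(U)$, which in each degree is a polynomial in the $\xi_i$. Relation (\ref{bern}) of the appendix extends to these operators. Put
\[
C_i=\frac{\xi_i-s\xi_{i+1}}{\xi_i-\xi_{i+1}},\qquad
\gamma_i=\frac{U_i-U_{i+1}-\kappa}{U_i-U_{i+1}} .
\]
By (H), the function $G_i=\gamma_i/C_i$ has neither a zero nor a pole at any point of $\Lambda^N$. So it is a unit of $\mathcal A$, and we may define
\begin{equation}\label{ti}
t_i=1+(T_i-s)G_i .
\end{equation}

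The affine Hecke algebra with coefficients in $\mathcal A$ is free over $\mathcal A$, so relations can be checked after allowing meromorphic coefficients. There the elements $\sigma_i=1+(T_i-s)C_i^{-1}$ satisfy the Coxeter relations and $F\sigma_i=\sigma_iF^{s_i}$ \cite[\S5]{Lu}. Hence the elements $t_i=1+(\sigma_i-1)\gamma_i$ satisfy the relations of the graded Hecke algebra \cite[\S9]{Lu}, namely the Coxeter relations together with
\[
U_it_i-t_iU_{i+1}=\kappa,\qquad U_jt_i=t_iU_j\quad(j\ne i,i+1).
\]
Since $G_i$ depends only on $U_i-U_{i+1}$, relations (\ref{phi1}) and (\ref{phi2}) give
\begin{gather*}
\Phi U_j=U_{j+1}\Phi,\qquad \Phi U_N=(U_1+1)\Phi,\\
\Phi t_j=t_{j+1}\Phi,\qquad\Phi^2t_{N-1}=t_1\Phi^2 .
\end{gather*}
Altogether these are the defining relations of the trigonometric Cherednik algebra. In that algebra the elements
\[
X_N=t_{N-1}\cdots t_1\Phi,\quad Y_N=U_NX_N^{-1},\quad X_i=t_iX_{i+1}t_i,\quad Y_i=t_iY_{i+1}t_i
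\]
satisfy the relations of ${\sf H}$, and $U_i$ is given by the formula of part 2 \cite{Su}.

Write $U_N=G(U_N)(1-\xi_N)$, where $G(z)=z/(1-e^{hz})$ has neither a zero nor a pole on $\Lambda$. Then
\begin{equation}\label{YN}
Y_N=G(U_N)\,\Theta\,t_1\cdots t_{N-1},\qquad
\Theta:=(1-\xi_N)\Phi^{-1}=D_NT_{N-1}\cdots T_1 .
\end{equation}
So ${\sf H}$ preserves $\M_\lambda$. Parts 3 and 4 follow from (\ref{ti}). The formulae above can be solved for $T_i$, $x_N$ and $D_N$, which gives part 5. For the same reason the constants generate $\M_\lambda$ over ${\sf H}$. They are killed by the $Y_i$, and on them $\sum_{j>i}t_{ij}=U_i/\kappa$ has the eigenvalues $\CT_\TT[i]$. So they form the Specht module of shape $\lambda$. We obtain a graded surjection $\Delta(\lambda)\to\M_\lambda$, and it is bijective by a count of dimensions.
\end{proof}

\subsection{The submodule generated by a highest weight polynomial}

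Let $f\in\M_\lambda$ be a highest weight polynomial of degree $d$.

\begin{lemma}\label{sumY}
One has $f(Y_1+\dots+Y_N)=0$, and $f$ is an eigenfunction of $\sum_iU_i^k$ for each $k\ge1$.
\end{lemma}

\begin{proof}
By Hermite interpolation there is a polynomial $r$ in one variable such that $U_i^k=r(\xi_i)$ in degree $d$, for all $i$. This gives the second assertion.

Put $g=f\Theta$. By (\ref{phi2}), $gT_j=sg$ for $j\ge2$. The definition of $D_i$ gives $fD_i\e=s^{N-i}fD_N\e$. Summing over $i$ we find $fD_N\e=0$, so that $g\e=0$. Let $p_k=\sum_i\xi_i^k$. By (\ref{phi1}),
\[
fp_k\Theta=g\big(p_k+(q^k-1)\xi_1^k\big).
\]
The left side is a multiple of $g$, and $p_k$ commutes with $\e$. Therefore $g\xi_1^k\e=0$ for all $k\ge0$.

Let $\e'$ be the symmetrizing idempotent for $T_2,\dots,T_{N-1}$, and let $p$ be any polynomial in the $\xi_i$. By (\ref{bern}), $\e'p\e'=p'\e'$ for a polynomial $p'$ which is symmetric in $\xi_2,\dots,\xi_N$. Such a $p'$ is a combination of powers of $\xi_1$ with coefficients symmetric in all the $\xi_i$. Hence
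\[
gp\e=g\e'p\e'\e=gp'\e=0 .
\]
So the space $W=g\,\C[\xi]H$ contains no nonzero symmetric polynomial. It is stable under the $T_i$ and $\xi_i$, hence under $\mathfrak S_N$. By (\ref{YN}),
\[
fY_N=g\,G(U_1+1)\,t_1\cdots t_{N-1}\in W,\qquad fY_i=fY_Nt_{N-1}\cdots t_i\in W .
\]
Thus $f\sum_iY_i$ is a symmetric element of $W$, and it is zero.
\end{proof}

The following argument by commutators is familiar in the theory of spherical algebras (compare \cite{BEG}).

\begin{lemma}\label{lowest}
The symmetric polynomials of degree at most $d$ in $f{\sf H}$ are the multiples of $f$.
\end{lemma}

\begin{proof}
Let $\e_0$ be the averaging idempotent of $\mathfrak S_N$ and let $A=\e_0{\sf H}\e_0$. The symmetric polynomials of $f{\sf H}$ form the space $fA$. Filter $A$ by the total degree in $X$ and $Y$. The associated graded algebra is $\C[X,Y]^{\mathfrak S_N}$ \cite{EG}. By a theorem of Weyl it is generated by the sums $\sum_iX_i^aY_i^b$.

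We choose lifts $p_{a,b}\in A$ of these sums, omitting the factor $\e_0$. For $a>b$ we take $\sum_iX_i^aY_i^b$ itself. For $a=b$ we take $\sum_iU_i^b$, which commutes with $\mathfrak S_N$. The element $L=\sum_iY_i$ commutes with $\mathfrak S_N$ and the $Y_j$, and $X_jL-LX_j=1$. So for $a<b$ we can take a suitable multiple of the $(b-a)$-fold commutator of $\sum_iU_i^b$ with $L$. In all cases $p_{a,b}$ changes degrees by $a-b$.

By Lemma \ref{sumY} the line $\C f$ is stable under $L$ and the $p_{b,b}$. Hence $fp_{a,b}=0$ for $a<b$. Since the associated graded algebra is commutative, $A$ is spanned by the products of the $p_{a,b}$ in which the factors with $a<b$ come first and those with $a>b$ come last. Such a product sends $f$ to a multiple of $f$ or to a homogeneous polynomial of degree greater than $d$.
\end{proof}

\subsection{Minimal symmetric polynomials}

We quote three facts about the category $\mathcal O$ of ${\sf H}$-modules.

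\begin{enumerate}
\item[(a)] The objects of $\mathcal O$ have finite length. The module $\Delta(\nu)$ has a unique simple quotient $L(\nu)$, its quotient by the radical of the contravariant form, and these are all the simple objects \cite{GGOR}.
\item[(b)] The projective cover $P(\mu)$ of $L(\mu)$ maps onto $\Delta(\mu)$. The kernel has a finite filtration whose quotients are modules $\Delta(\nu)$ such that $\nu\ne\mu$ and $L(\mu)$ is a composition factor of $\Delta(\nu)$. This is BGG reciprocity \cite[\S\S2, 3]{GGOR}.
\item[(c)] The value of the contravariant form on the symmetric vector of least degree in $\Delta(\nu)$ is a nonzero constant times
\[
\prod_{\square\in\nu}\ \prod_{a=1}^{{\rm leg}(\square)}\big(a-\kappa\,{\rm hook}(\square)\big).
\]
See \cite{Du,DG}; the $(q,s)$-analogue is in \cite[\S6.5]{DL}.
\end{enumerate}

By (H) the product in (c) is not zero. So $\mathfrak m_\nu$ has nonzero image in $L(\nu)$, and it generates $\M_\nu$.

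\begin{theorem}\label{HW}
Assume {\rm (H)}. The map $(\mu,\iota)\mapsto\iota(\mathfrak m_\mu)$ is a bijection from the set of pairs consisting of a partition $\mu$ of $N$ and a nonzero homomorphism $\iota:\M_\mu\to\M_\lambda$ onto the set of highest weight polynomials of $\M_\lambda$.
\end{theorem}

\begin{proof}
The element $\sum_iU_i$ acts in degree $d$ of $\M_\nu$ by the scalar $d+\kappa\,\ct(\nu)$. We call its eigenvalues \emph{levels}. Homomorphisms preserve levels, so they are homogeneous. The level of $\mathfrak m_\nu$ is $\beta(\nu)=n(\nu)+\kappa\,\ct(\nu)$. Note that passing to the symmetric vectors of a given level is an exact functor.

The symmetric polynomials in the $\xi_i$, and the sum of the $D_i$, commute with the $T_j$. By minimality $\mathfrak m_\mu$ is therefore a highest weight polynomial. It generates $\M_\mu$, so its image under a nonzero homomorphism $\iota$ is nonzero, and is again a highest weight polynomial. This image generates $\iota(\M_\mu)$, whose unique simple quotient is $L(\mu)$. So it determines $\mu$, and then $\iota$. Thus the map is well defined and injective.

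Now let $f$ be a highest weight polynomial, of level $\beta$, and let $\mathcal N=f{\sf H}$. By Lemma \ref{lowest}, the levels of the symmetric vectors of $\mathcal N$ lie in $\beta+\N$, and the level $\beta$ occurs exactly once. The image of $f$ in any simple quotient of $\mathcal N$ is nonzero. So the largest semisimple quotient of $\mathcal N$ is simple, say $L(\mu)$. The least level of a symmetric vector of $L(\mu)$ is both $\beta$ and $\beta(\mu)$. Hence $\beta=\beta(\mu)$, and there is a surjection $P(\mu)\to\mathcal N$.

Let $\Delta(\nu)$ be one of the quotients in (b). Then $L(\mu)$ is a composition factor of the maximal submodule of $\Delta(\nu)$. This submodule does not contain $\mathfrak m_\nu$, so the levels of its symmetric vectors lie in $\beta(\nu)+1+\N$. It follows that $\beta-\beta(\nu)$ is a positive integer. Every nonzero quotient of $\Delta(\nu)$ contains a nonzero symmetric vector of level $\beta(\nu)$, so none of them is a subquotient of $\mathcal N$.

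The image in $\mathcal N$ of the kernel of $P(\mu)\to\Delta(\mu)$ is filtered by quotients of these modules $\Delta(\nu)$. So this image is zero, and we obtain a surjection $\iota:\M_\mu\to\mathcal N$. The polynomial $\iota(\mathfrak m_\mu)$ is nonzero, symmetric and of level $\beta$. After rescaling $\iota$, it equals $f$.
\end{proof}

\begin{example}
Let $N=2$. For $\mu=(1,1)$ we have $\mathfrak m_\mu=x_1-sx_2$. If $qs^2=1$, the scalar polynomial $sx_1-x_2$ is singular of isotype $\mu$. The corresponding highest weight polynomial is $(sx_1-x_2)(x_1-sx_2)$, a deformed Laughlin wave function.

The last condition in (H) cannot be dropped. Indeed $\mathfrak m_\mu D_2=q/s-s$, so for $q=s^2$, that is $\kappa=1/2$, the polynomial $\mathfrak m_\mu$ is itself singular. It is then the image of both $\mathfrak m_{(1,1)}$ and $\mathfrak m_{(2)}$.
\end{example}

\begin{corollary}\label{Weyl}
Let $q=u^b$ and $s=u^{-a}$ as above, with $b\ge3$.
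\begin{enumerate}
\item The highest weight polynomials of $\M_\lambda$ are the nonzero elements of finitely many subspaces, one for each $\mu$. Their dimensions are those of the spaces of homomorphisms between the corresponding Weyl modules of the quantum Schur algebra at a primitive $b$th root of unity.
\item As $N$ and $\lambda$ vary, there are arbitrarily many linearly independent highest weight polynomials in $\M_\lambda$ with the same eigenvalues.
\end{enumerate}
\end{corollary}

\begin{proof}
For these parameters $\mathcal O$ is equivalent to the category of modules over that Schur algebra, and standard modules correspond to Weyl modules \cite{Ro}. Lyle \cite{Ly} has shown that, for a fixed root of unity, the spaces of homomorphisms between Weyl modules have unbounded dimension. Apply Theorem \ref{HW} and Lemma \ref{transfer}.
\end{proof}

\subsection{Clustering}

For $\TT\in{\rm Tab}_\lambda$, the entries greater than $N-m$ fill a Ferrers diagram with $m$ cells. We denote it by ${\rm sh}_m(\TT)$.

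\begin{theorem}\label{cluster}
Assume {\rm (H)}. Let $f=\sum_\TT f_\TT(x)\,\TT$ be a highest weight polynomial of $\M_\lambda$, and let $\mu$ be the partition attached to it by Theorem \ref{HW}.
\begin{enumerate}
\item If $f$ is not a multiple of $\mathfrak m_\lambda$, then $f\in\mathcal R_\lambda$, so $f$ satisfies the vanishing conditions of Proposition \ref{radical}.
\item If ${\rm sh}_m(\TT)$ is not contained in $\mu$, then, identically in $z,x_1,\dots,x_{N-m}$,
\[
f_\TT\big(x_1,\dots,x_{N-m},\,zs^{-\CT_\TT[N-m+1]},\dots,zs^{-\CT_\TT[N]}\big)=0 .
\]
The same holds for every element of the submodule generated by $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f=\iota(\mathfrak m_\mu)$. If $\iota$ is onto then $\mu=\lambda$, and $\iota$ preserves degrees, so $f$ is a multiple of $\mathfrak m_\lambda$. This proves part 1.

Let $H_m$ be generated by the $T_j$ with $j>N-m$. Consider the partial evaluation
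\[
\ev_m:\M_\lambda\to\C[x_1,\dots,x_{N-m},z]\otimes V_\lambda
\]
which replaces $x_i$ by $z\phi_i^{-1}$ for $i>N-m$. It is $H_m$-linear, by the proof of Lemma \ref{evT}, where $H_m$ acts on the target through $V_\lambda$. The expression in part 2 is the coefficient of $\TT$ in $\ev_m(f)$.

The isotypic component of shape $\nu$ of $V_\lambda$ under $H_m$ is spanned by the $\TT$ with ${\rm sh}_m(\TT)=\nu$. The restriction of $V_\mu$ to $H_m$ contains only shapes $\nu\subset\mu$. So $\ev_m(\iota(V_\mu))$ involves only tableaux with ${\rm sh}_m(\TT)\subset\mu$. Multiplication by a polynomial in $x$ preserves this property, and $\iota(\M_\mu)=\iota(V_\mu)\C[x]$.
\end{proof}

For $\lambda=(N)$, part 2 is the usual clustering property: $f$ vanishes when $\mu[1]+1$ variables form a geometric progression of ratio $s$. For other isotypes the cluster has the shape of a Ferrers diagram.

\section{Conclusion}

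With the Murphy elements in place of the principal specialization, duality, evaluation, interpolation and the binomial formula hold for every isotype. At special parameters the same evaluation describes the maximal submodule and the clustering of highest weight polynomials. Under (H), the highest weight polynomials are exactly the images of the minimal symmetric polynomials.

Two points are not settled here. Hypothesis (H) excludes the case where $q$ and $s$ generate a group with torsion, for instance $qs=-1$, because the logarithms of Section 5.2 are then not available. Also, Theorem \ref{HW} is a correspondence and not a list. By Corollary \ref{Weyl}, a list for all $\lambda$ would determine all homomorphisms between Weyl modules at a root of unity, and we do not solve that problem.

\appendix
\section{Commutation relations}

The following relations hold in $\mathcal H$; see \cite{DL} and \cite{ChB}. For the variables,
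\[
T_ix_iT_i=sx_{i+1},\quad x_{i+1}w=wx_i,\quad x_1w=qwx_N,\quad wx_N=s^{N-1}\xi_1\Phi .
\]
For the raising operator,
\begin{align}
\Phi\xi_j&=\xi_{j+1}\Phi\quad(j<N),&\Phi\xi_N&=q\xi_1\Phi,\label{phi1}\\
\Phi T_j&=T_{j+1}\Phi\quad(j<N-1),&\Phi^2T_{N-1}&=T_1\Phi^2 .\label{phi2}
\end{align}
If $F$ is a Laurent polynomial in the $\xi_j$, and $F^{s_i}$ is obtained by exchanging $\xi_i$ and $\xi_{i+1}$, then
\begin{equation}\label{bern}
FT_i-T_iF^{s_i}=(s-1)\,\xi_i\,\frac{F-F^{s_i}}{\xi_i-\xi_{i+1}} .
\end{equation}
Finally, $T_i$ commutes with $D_i+D_{i+1}$, and with $D_j$ for $j\ne i,i+1$.

\begin{thebibliography}{99}

\bibitem{BEG} Yu. Berest, P. Etingof and V. Ginzburg, Cherednik algebras and differential operators on quasi-invariants, \emph{Duke Math. J.} 118 (2003), 279--337.

\bibitem{BH} B. A. Bernevig and F. D. M. Haldane, Model fractional quantum Hall states and Jack polynomials, \emph{Phys. Rev. Lett.} 100 (2008), 246802.

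\bibitem{BEF} A. Braverman, P. Etingof and M. Finkelberg, Cyclotomic double affine Hecke algebras, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem{Ch} I. Cherednik, Nonsymmetric Macdonald polynomials, \emph{Int. Math. Res. Not.} (1995), 483--515.

\bibitem{ChB} I. Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.

\bibitem{CDL} L. Colmenarejo, C. F. Dunkl and J.-G. Luque, Connections between vector-valued and highest weight Jack and Macdonald polynomials, arXiv:1907.04631.

\bibitem{Du} C. F. Dunkl, Symmetric and antisymmetric vector-valued Jack polynomials, \emph{S\'em. Lothar. Combin.} 64 (2010), B64a.

\bibitem{DG} C. F. Dunkl and S. Griffeth, Generalized Jack polynomials and the representation theory of rational Cherednik algebras, \emph{Selecta Math.} 16 (2010), 791--818.

\bibitem{DL0} C. F. Dunkl and J.-G. Luque, Vector-valued Jack polynomials from scratch, \emph{SIGMA} 7 (2011), 026.

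\bibitem{DL} C. F. Dunkl and J.-G. Luque, Vector valued Macdonald polynomials, \emph{S\'em. Lothar. Combin.} 66 (2012), B66b; arXiv:1106.0875.

\bibitem{EG} P. Etingof and V. Ginzburg, Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} 147 (2002), 243--348.

\bibitem{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, On the category $\mathcal O$ for rational Cherednik algebras, \emph{Invent. Math.} 154 (2003), 617--651.

\bibitem{IMO} A. P. Isaev, A. I. Molev and A. F. Os'kin, On the idempotents of Hecke algebras, \emph{Lett. Math. Phys.} 85 (2008), 79--90.

\bibitem{JL} Th. Jolicoeur and J.-G. Luque, Highest weight Macdonald and Jack polynomials, \emph{J. Phys. A} 44 (2011), 055204.

\bibitem{Kn} F. Knop, Symmetric and non-symmetric quantum Capelli polynomials, \emph{Comment. Math. Helv.} 72 (1997), 84--100.

\bibitem{La} A. Lascoux, Yang-Baxter graphs, Jack and Macdonald polynomials, \emph{Ann. Comb.} 5 (2001), 397--424.

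\bibitem{Lu} G. Lusztig, Affine Hecke algebras and their graded version, \emph{J. Amer. Math. Soc.} 2 (1989), 599--635.

\bibitem{Ly} S. Lyle, Large-dimensional homomorphism spaces between Weyl modules and Specht modules, \emph{J. Pure Appl. Algebra} 217 (2013), 87--96.

\bibitem{Ok1} A. Okounkov, Binomial formula for Macdonald polynomials and applications, \emph{Math. Res. Lett.} 4 (1997), 533--553.

\bibitem{Ok2} A. Okounkov, A remark on Fourier pairing and binomial formula for Macdonald polynomials, arXiv:math/0110269.

\bibitem{Ro} R. Rouquier, $q$-Schur algebras and complex reflection groups, \emph{Mosc. Math. J.} 8 (2008), 119--158.

\bibitem{Sa} S. Sahi, Interpolation, integrality, and a generalization of Macdonald's polynomials, \emph{Int. Math. Res. Not.} (1996), 457--471.

\bibitem{Su} T. Suzuki, Rational and trigonometric degeneration of the double affine Hecke algebra of type $A$, \emph{Int. Math. Res. Not.} (2005), 2249--2262.

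\end{thebibliography}

\end{document}
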